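\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[bf,small]{titlesec}
\titleformat{\section}{\bf\large}{\thesection.\,}{0.24em}{}
\titleformat{\subsection}[runin]{\bf}{\thesubsection.\,}{0.5em}{}
\titleformat{\subsubsection}[runin]{\rm}{(\thesubsubsection)}{0.5em}{}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
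\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Compatibility of integral models]{Compatibility of parahoric integral
models via fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kisin--Pappas integral model of a Shimura variety of abelian type is built
from an auxiliary datum of Hodge type and a symplectic embedding. We give a
short proof of C.~Zhang's theorem that the model does not depend on these
choices. The proof uses nothing about the local structure of the models. It
shows that, on the correspondence between two models, one abelian variety is
defined over $\Fpb$ as soon as the other one is. The same argument extends
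certain morphisms of Shimura varieties to the models.
\end{abstract}

\maketitle

\section{Introduction}

Let $(G,X)$ be a Shimura datum of abelian type and $p>2$ a prime. We fix an
embedding of $\overline{\Q}\subseteq\mathbb{C}$ into $\overline{\Q}_p$, which
selects a $p$-adic place of every reflex field. Let $E$ be the completed reflex
field of $(G,X)$, and $\Sh_K$ the Shimura variety over $E$ of level $K=K_pK^p$,
with $K^p$ sufficiently small. For hyperspecial $K_p$ there is a smooth model
over $O_E$, determined by an extension property \cite{Ki}. At a general
parahoric level the models are singular, and this characterization is lost.

\subsection{} Suppose that $K_p$ is parahoric and that $G$ splits over a tame
extension of $\Q_p$. Kisin and Pappas \cite{KP} give two constructions of a
model $\ES_K$.

\subsubsection{}\label{c1} If $(G,X)$ is of Hodge type and
$p\nmid|\pi_1(G^\der)|$, they choose a symplectic embedding and a lattice, and
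normalize a Siegel moduli scheme in $\Sh_K$. Here $K_p$ may also be the full
stabilizer of a point of the extended building.

\subsubsection{}\label{c2} In general they choose a datum $(G_1,X_1)$ of Hodge
type with the same adjoint datum, apply (\ref{c1}) to it, and assemble $\ES_K$
from quotients of connected components.

\subsection{} They conjectured that the choices do not matter
\cite[\S4.6.27]{KP}. This is the main theorem of Zhang \cite{Zh}, and our purpose
is to give a simpler proof of it (see Theorem \ref{unique}).

\begin{introth}\label{A}
Up to a unique isomorphism extending the identity of $\Sh_K$:
\begin{enumerate}
\item the model {\rm(\ref{c1})} is independent of the embedding and the lattice;
\item the model {\rm(\ref{c2})} is independent of $(G_1,X_1)$, its embedding and
its lattice;
\item the models {\rm(\ref{c1})} and {\rm(\ref{c2})} agree when both are defined.
\end{enumerate}
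\end{introth}

The three parts are proved at once. The argument also gives the following
statement, which contains \cite[Theorem B]{Zh} (see Proposition \ref{funct}).

\begin{introth}\label{B}
Let $f:(G,X)\to(G',X')$ be a morphism of Shimura data as above, with
$f(K)\subseteq K'$. Then $\Sh_K\to\Sh_{K'}$ extends to $\ES_K\to\ES_{K'}$ in each
of the following cases.
\begin{enumerate}
\item $\ES_K$ is given by {\rm(\ref{c1})}, and $f$ extends to the parahoric group
schemes.
\item $f$ maps centre to centre, and $f^\ad$ extends to the parahoric group
schemes of the adjoint groups.
\end{enumerate}
\end{introth}

\subsection{} The earlier proofs known to us compare the formal neighbourhoods of
points on two models. Zhang does so with the local model diagram of
\cite[Theorem 4.2.7]{KP}, whose proof was later found to need an extra hypothesis
on the embedding \cite[\S1.3]{KPZ}. Pappas \cite{Pa} treats connected parahorics
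in Hodge type with a theory of displays. Pappas and Rapoport \cite{PR}
characterize models by $p$-adic shtukas. Their axioms are verified in
\cite{PR,DHKZ,DY}, which gives independence of choices and functoriality in
greater generality than Theorem \ref{B}; see also \cite{vHS,MY,MW}.

We use no local models, deformation theory or shtukas. Two models of Hodge type
are linked by a normal scheme $Z$ carrying two abelian schemes $A_1,A_2$. As in
\cite{Zh}, $Z$ is proper over the first model by the N\'eron--Ogg--Shafarevich
criterion, and the problem is to exclude fibres of positive dimension. Take any
point of a fibre, so that $A_1$ is defined over $\Fpb$ there. The $\ell$-adic Tate
modules show that $A_2$ is isogenous to an abelian variety over $\Fpb$. The
Dieudonn\'e modules show that the kernel of the isogeny is defined over $\Fpb$.
So the point is closed, and the fibre is finite.

The two substantial inputs are Kisin's functor and the extension of parahoric
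torsors, both stated in Theorem \ref{inputs}. They concern a single discrete
valuation ring, and some form of them already underlies the proofs listed above.
Several ideas are borrowed. Lemma \ref{dieu} is a tannakian form of an argument in
\cite[\S3.3]{KP}. The $\ell$-adic step is a case of a theorem of Grothendieck
\cite{Gr}. Playing the isogeny class against the $p$-divisible group is the
principle behind Oort's foliations \cite{Oo}. Auxiliary groups like the one in
\S\ref{H} appear in \cite[\S4]{Zh} and \cite{DY}. To our knowledge, what is new
is Proposition \ref{key} and its use in place of the local structure.

\section{Integral models of Shimura varieties}

Put $k_0=\Fpb$, $W_0=W(k_0)$ and $L_0=W_0[1/p]$. The letter $k$ denotes an
algebraically closed field containing $k_0$, with $W=W(k)$, $L=W[1/p]$ and
Frobenius $\sigma$. We write $F$ for a finite extension of $L_0$, enlarged
whenever convenient, and $O$ for its ring of integers. A \emph{model} of $\Sh_K$
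is a normal, flat, separated $O_E$-scheme of finite type with generic fibre
$\Sh_K$.

\subsection{}\label{BT} Let $G$ be a connected reductive group over $\Q_p$. A
facet $\ff$ of the building of $G^\ad$ gives a parahoric group scheme $G_\ff$ over
$\Z_p$, whose construction \cite{BTII} commutes with the base change to $W$. By
\cite[Proposition 3]{HR}, for any $\fb\in\ff$,
\begin{equation}\label{par}
G_\ff(W)=\{h\in G(L) : h\fb=\fb,\ \kappa(h)=0\}.
\end{equation}
Here $\kappa:G(L)\to\pi_1(G)_I$ is the Kottwitz homomorphism \cite[\S7]{Ko}, and
$I$ is the inertia group. It is functorial in $G$. It is also invariant under
$\Aut(k/k_0)$ by transport of structure, since these automorphisms extend from
$L$ to $\overline{L}$ so as to fix $\overline{L}_0$. A homomorphism $G\to G'$
extends to $G_\ff\to G'_{\ff'}$ if it maps $G_\ff(W_0)$ into $G'_{\ff'}(W_0)$
\cite[1.7.6]{BTII}.

\subsection{}\label{hodge} Let $(G,X)$ be of Hodge type. An \emph{embedding
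adapted to $\ff$} is a symplectic embedding $G\subseteq\mathrm{GSp}(V,\psi)$ of
Shimura data together with a lattice $V_\Z$, on which $\psi$ is integral, with the
following property. For $\Lambda=V_\Z\otimes\Z_p$, the closure of $G$ in
$\GL(\Lambda)$ is the Bruhat--Tits stabilizer scheme of a point of the extended
building lying over some $\fb\in\ff$. We only use two consequences:
\begin{equation}\label{adapt}
\text{$G_\ff$ acts on $\Lambda$, and the stabilizer of $\Lambda_W$ in $G(L)$
fixes $\fb$.}
\end{equation}

Let $K_p$ be $G_\ff(\Z_p)$ or the stabilizer of $\Lambda$, and let $K^p$ be neat
and preserve $V_\Z\otimes\widehat{\Z}^p$. There is a finite morphism
$\Sh_K\to\cA_E$, where $\cA$ is a moduli scheme over $\Z_{(p)}$ of polarized
abelian schemes with prime-to-$p$ level structure. The model (\ref{c1}) is the
normalization of $\cA_{O_E}$ in $\Sh_K$.

Suppose that $K_p=G_\ff(\Z_p)$, and let $X^+$ be a component of $X$. Let $\Sh_K^+$
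be the geometrically connected component of $\Sh_{K,F}$ through the points
$[x,1]$, $x\in X^+$. We call the normalization $\ES_K^+$ of $\cA_O$ in $\Sh_K^+$ a
\emph{Hodge component at $\ff$}.

\subsection{}\label{abelian} Let $(G,X)$ be of abelian type, with
$K_p=G_\ff(\Z_p)$. For (\ref{c2}) one chooses $(G_1,X_1)$ of Hodge type, a central
isogeny $G_1^\der\to G^\der$ identifying the adjoint data, and an adapted
embedding. In the notation of \cite[4.6.13--4.6.15]{KP}, the tower of models is
obtained by unramified descent from
\[
\big[\,[\ES^+_{K_{1,p}}\times\mathscr{A}(G_{\Z_{(p)}})]/
\mathscr{A}(G_{1,\Z_{(p)}})^\circ\,\big]^{|J|},\qquad J\subseteq G(\Q_p).
\]
We need only the meaning of this formula at finite level. The scheme $\ES_K$ is a
model, and after an unramified base change each of its connected components is a
quotient of a Hodge component for $G_1$ by a finite group. On complex points the
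quotient map is $[x,1]\mapsto[x,g]$, where $g\in G(\Af)$ has $p$-component
$j\in J$, and the Hodge component is at $j\ff$.\footnote{The formula suppresses
the translation by $j$, but the facet is forced. By strong approximation,
$[x,1]\mapsto[x,g]$ is defined on the prime-to-$p$ tower at a facet $\ff_1$ only
if the parahoric of $G^{\mathrm{sc}}$ at $\ff_1$ fixes $j\ff$. For facets of equal
dimension this means $\ff_1=j\ff$. One may move $j\ff$ back to $\ff$ by an element
of $G^\ad(\Q)^+$, which is dense in $G^\ad(\Q_p)$. That only changes the
identification of the adjoint groups, which Definition \ref{adm} leaves free.}

\begin{definition}\label{adm}
Suppose that $K_p$ stabilizes $\ff$. A model $\ES$ of $\Sh_K(G,X)$ is
\emph{$\ff$-admissible} if for every component $X^+$ of $X$ and every
$g\in G(\Af)$ there exist
\begin{enumerate}
\item a datum $(G_1,X_1)$ of Hodge type and an isomorphism $G_1^\ad\cong G^\ad$
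identifying a component $X_1^+$ of $X_1$ with $X^+$;
\item a Hodge component $\ES_1^+$ for $(G_1,X_1^+)$ at $g_p\ff$;
\item a finite morphism $\ES_1^+\to\ES_O$ whose generic fibre is the map
$[x,1]\mapsto[x,g]$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{alladm}
The models of \S\ref{hodge} and \S\ref{abelian} are $\ff$-admissible. For those of
\S\ref{hodge} one can always take $G_1=G$.
\end{lemma}
\begin{proof}
In \S\ref{hodge}, use the lattice $V\cap g(V_\Z\otimes\widehat{\Z})$ and rescale
$\psi$. This embedding is adapted to $g_p\ff$. The Hecke translation
$\Sh_{gKg^{-1}}\to\Sh_K$ is an isomorphism over $\cA$, so it identifies the
normalizations. Passing to parahoric level and to $O$ gives the required finite
morphism.

In \S\ref{abelian}, the condition holds for one pair $(X^+,g)$ representing each
geometric component of $\Sh_K$. Any other representative is
$(\gamma X^+,\gamma ga)$ with $\gamma\in G(\Q)$ and $a\in K$. For it we compose
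$G_1^\ad\cong G^\ad$ with conjugation by $\gamma$.
\end{proof}

\section{Abelian varieties defined over $\Fpb$}

\subsection{}\label{local} Let $H$ be a connected reductive group over $\Q_p$ and
$\cH=H_\ff$ a parahoric group scheme. Let $\Lambda_1,\Lambda_2$ be representations
of $\cH$ on finite free $\Z_p$-modules, such that $H$ acts faithfully on
$(\Lambda_1\oplus\Lambda_2)[1/p]$. Let $R$ be the ring of integers of a finite
extension of $L$, and let $\rho$ be a continuous homomorphism from the absolute
Galois group of $R[1/p]$ to $\cH(\Z_p)$. Suppose that $A_1,A_2$ are abelian
schemes over $R$ with $T_pA_i\cong\Lambda_i$ as Galois modules, the action on
$\Lambda_i$ being through $\rho$.

We write $\D$ for the contravariant Dieudonn\'e module. Put $\fS=W[[u]]$, with
$\varphi$ extending $\sigma$ by $u\mapsto u^p$. Let $U$ be the complement of the
closed point in $\Spec\fS$, and $e(u)$ the Eisenstein polynomial of a uniformizer
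of $R$. We quote the following results.

\begin{theorem}\label{inputs}\leavevmode
\begin{enumerate}
\item {\rm(\cite[Theorems 1.2.1 and 1.4.2]{Ki}, in the form
\cite[Theorem 3.3.2]{KP})} There is a tensor functor $\fM$ from Galois stable
lattices in crystalline representations to finite free $\fS$-modules with an
isomorphism $\varphi^*\fM[1/e]\cong\fM[1/e]$. Its restriction to $U$ is exact. For
an abelian scheme $A/R$ and $\fM=\fM(T_pA^\vee)$, where $T_pA^\vee$ is the linear
dual, one has $\varphi^*(\fM/u\fM)\cong\D(A_k)$ compatibly with Frobenius.
\item {\rm(\cite[Corollary 1.2]{An})} Every $\cH$-torsor on $U$ extends to
$\Spec\fS$.
\item {\rm(\cite[Lemma 1.3]{RR})} Every element of $H(L)$ is $\sigma$-conjugate to
an element of $H(L_0)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{dieu}
There are $b\in H(L_0)$ and $c\in H(L)$ such that
$\D(A_{i,k})\cong(c\Lambda_{i,W}^\vee,\,b\sigma)$ for both $i=1$ and $i=2$.
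\end{lemma}
\begin{proof}
Every representation of $H$ is a summand of a sum of tensor products of the
$\Lambda_i[1/p]$ and their duals, so it is crystalline through $\rho$. Thus
$\Lambda\mapsto\fM(\Lambda)|_U$ is an exact tensor functor on representations of
$\cH$, that is, an $\cH$-torsor on $U$ \cite[Theorem 1.2]{Br}. It extends to $\fS$
by (2). It is then trivial, because $\cH$ is smooth and $\fS$ is strictly
henselian. Taking sections over $U$ gives an isomorphism of tensor functors
$\fM(\Lambda)\cong\Lambda\otimes\fS$, and hence
$\varphi^*(\fM(\Lambda)/u\fM(\Lambda))\cong\Lambda_W$.

Frobenius becomes a $\sigma$-linear tensor automorphism of
$\Lambda\mapsto\Lambda\otimes L$, so it equals $b'\sigma$ for some $b'\in H(L)$. By
(1), $\D(A_{i,k})\cong(\Lambda_{i,W}^\vee,b'\sigma)$. By (3) we can write
$b'=c^{-1}b\sigma(c)$ with $b\in H(L_0)$. Now apply $c$.
\end{proof}

\begin{proposition}\label{key}
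In the setting of \S\ref{local}, assume that the stabilizer of $\Lambda_{1,W}$ in
$H(L)$ fixes a point of $\ff$. If $A_{1,k}$ is defined over $k_0$, and $A_{2,k}$ is
isogenous to an abelian variety defined over $k_0$, then $A_{2,k}$ is defined over
$k_0$.
\end{proposition}
\begin{proof}
Let $N_i$ be the isocrystal $(\Lambda_i^\vee\otimes L_0,b\sigma)$ over $k_0$, so that
$\D(A_{i,k})$ is the lattice $M_i=c\Lambda_{i,W}^\vee$ in $N_i\otimes L$. By the
Dieudonn\'e--Manin classification, base change of isocrystals from $k_0$ to $k$ is
fully faithful. So any isomorphism over $k$ between isocrystals coming from $k_0$
commutes with $\Aut(k/k_0)$.

Let $\tau\in\Aut(k/k_0)$. Since $A_{1,k}$ comes from $k_0$, the preceding remark
gives $\tau M_1=M_1$. Hence $c^{-1}\tau(c)$ stabilizes $\Lambda_{1,W}$, and so it
fixes a point of $\ff$. Also $\kappa(c^{-1}\tau(c))=0$, because $\kappa$ is
$\tau$-invariant. By (\ref{par}), $c^{-1}\tau(c)$ lies in $\cH(W)$. It therefore
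stabilizes $\Lambda_{2,W}$, which means that $\tau M_2=M_2$.

Choose an isogeny $\alpha:B_k\to A_{2,k}$ with $B$ defined over $k_0$. It induces an
isomorphism $\alpha^*:N_2\otimes L\to\D(B)\otimes L$, which commutes with $\tau$. So
$\alpha^*M_2\subseteq\D(B)\otimes W$ is stable under $\tau$. By Dieudonn\'e theory
this submodule determines the $p$-primary part of $\ker\alpha$, which is therefore
stable under $\tau$. The prime-to-$p$ part is stable too, as it consists of
$k_0$-points of $B$. A closed subscheme of $B_k$ that is stable under
$\Aut(k/k_0)$ is defined over the fixed field, which is $k_0$. Hence
$A_{2,k}=B_k/\ker\alpha$ is defined over $k_0$.
\end{proof}

\section{Comparison of Hodge components}

\subsection{}\label{H} For $i=1,2$, let $\ES_i^+$ be a Hodge component at a facet
$\ff_i$, with data $G_i$, $X_i^+$, $V_i$, $\Lambda_i$, $K_i$, $\cA_i$ and generic fibre
$\Sh_i^+$. Suppose given a homomorphism
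\[
\theta:G_1\longrightarrow G_2^\ad
\]
which carries $X_1^+$ into $X_2^+$ and extends to
$G_{1,\ff_1}\to G^\ad_{2,\ff_2}$. For Theorem \ref{A} we will have
$G_1^\ad=G_2^\ad$ and $\ff_1=\ff_2$, and $\theta$ will be the projection.

Let $H$ be the identity component of $G_1\times_{G_2^\ad}G_2$. The map $H\to G_1$ is
surjective with central kernel, so $H$ is reductive and $H^\ad=G_1^\ad$. The pairs
$(x,\theta(x))$, $x\in X_1^+$, form a component of a Shimura datum
$(H,X_H)\subseteq(G_1\times G_2,X_1\times X_2)$. Put $\cH=H_{\ff_1}$.

If $(h_1,h_2)\in\cH(W_0)$, then $h_1\in G_{1,\ff_1}(W_0)$ by (\ref{par}). So $h_2$,
which lifts $\theta(h_1)$, fixes $\ff_2$. As $\kappa(h_2)=0$, we get
$h_2\in G_{2,\ff_2}(W_0)$. Thus both projections extend to $\cH\to G_{i,\ff_i}$.
With (\ref{adapt}) this gives:
\begin{equation}\label{hyp}
\begin{gathered}
\text{$\cH$ acts on $\Lambda_1$ and $\Lambda_2$, and the stabilizer of
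$\Lambda_{1,W}$ in $H(L)$}\\
\text{fixes a point of $\ff_1$.}
\end{gathered}
\end{equation}

\subsection{}\label{Y} Fix an odd prime $\ell\ne p$. Choose a neat level
$K_H=\cH(\Z_p)K_H^p\subseteq K_1\times K_2$ acting trivially on both
$V_{i,\Z}/\ell V_{i,\Z}$. Let $Y$ be the geometrically connected component of
$\Sh_{K_H}(H,X_H)_F$ through the points $[(x,\theta(x)),1]$. It is uniformized as
$\Gamma\backslash X_1^+$, with $\Gamma=H(\Q)_+\cap K_H$. It maps to both $\Sh_i^+$,
and so it carries two abelian schemes $A_1,A_2$.

The centre of $H(\mathbb{R})$ preserves, up to the two rational similitude
characters, the definite forms given by the polarizations. So the connected
centre of $H$ is isogenous to the product of a $\Q$-split torus and a torus
compact over $\mathbb{R}$. The same then holds for $H/H^\der$, and arithmetic
subgroups of these tori are finite. Since $K_H$ is neat, two standard
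consequences follow. First, $\Gamma\subseteq H^\der(\Q)$. Second, the Shimura tower
over $Y$ is a $K_H$-torsor, and the Tate modules of $A_i$ are the local systems
associated with it by $V_{i,\Z}$. In particular the $T_pA_i$ come from one
$\cH(\Z_p)$-torsor, through the $\Lambda_i$.

The map $Y\to\Sh_1^+$ is a finite covering, because $H^\der\to G_1^\der$ is an
isogeny. Enlarging $F$, we assume that $Y$ has an $F$-point $y$ at which $A_1$ and
$A_2$ have good reduction. Any special point will do, since abelian varieties with
complex multiplication have potentially good reduction \cite[Theorem 6]{ST}.

\begin{lemma}\label{ell}
An element of $\pi_1(Y)$ that acts trivially on $T_\ell A_1$ acts trivially on
$T_\ell A_2$.
\end{lemma}
\begin{proof}
The point $y$ gives
$\pi_1(Y)=\pi_1(Y_{\overline{F}})\rtimes\mathrm{Gal}(\overline{F}/F)$. The second
factor is its own inertia group, so it acts trivially on both Tate modules. The
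image of $\pi_1(Y)$ in $H(\Q_\ell)$ is therefore the closure of $\Gamma$. This group
lies in $H^\der(\Q_\ell)$, and it is torsion free because it is trivial modulo
$\ell\geq3$. Since $H^\der\to G_1$ has finite kernel, it injects into
$G_1(\Q_\ell)$.
\end{proof}

\begin{theorem}\label{compare}
Let $T$ be the normalization of $\ES_1^+$ in $Y$. Then $Y\to\Sh_2^+$ extends to a
morphism $T\to\ES_2^+$.
\end{theorem}
\begin{proof}
Note that $T$ is also the normalization of $\cA_{1,O}$ in $Y$. Let $Z$ be the
normalization of $(\cA_1\times\cA_2)_O$ in $Y$. Both schemes are integral, normal,
and flat of finite type over $O$, with generic fibre $Y$. The $A_i$ extend over
$Z$, and the projections induce $\pi:Z\to T$ and $Z\to\ES_2^+$. We show that the
birational morphism $\pi$ is finite, and hence an isomorphism.

\smallskip
\textbf{Claim 1:} \emph{$\pi$ is proper.} It suffices to check the valuative
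criterion for a discrete valuation ring $R$ of the function field of $Y$ with a
centre on $T$. Then $A_1$ has good reduction over $R$, so inertia acts trivially on
$T_\ell A_1$. By Lemma \ref{ell} it acts trivially on $T_\ell A_2$. By the
N\'eron--Ogg--Shafarevich criterion \cite[7.4, Theorem 5]{BLR}, $A_2$ extends to an
abelian scheme over $R$. Its polarization and level structure extend with it. We
get an $R$-point of $\cA_1\times\cA_2$, which lifts to $Z$ by finiteness.

\smallskip
\textbf{Claim 2:} \emph{$\pi$ has finite fibres.} By Claim 1, the locus of
infinite fibres is closed in $T$, and it lies in the special fibre. So it is
enough to consider the fibre over $t\in T(k_0)$. Let $z$ be any point of it, with
residue field $k(z)$, and let $k$ be an algebraic closure of $k(z)$. We must show
that $k=k_0$.

The abelian variety $A_{1,z}$ comes from $t$, so all its $\ell$-power torsion is
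rational over $k(z)$. Since $Z$ is normal, $\pi_1(Y)\to\pi_1(Z)$ is surjective, and
Lemma \ref{ell} holds for $\pi_1(Z)$. Therefore all the $\ell$-power torsion of
$A_{2,z}$ is rational over $k(z)$. The Lang--N\'eron theorem (see \cite{Co})
provides an abelian variety $B/k_0$ and a homomorphism
$\alpha:B_{k(z)}\to A_{2,z}$ with finite kernel, such that
$A_{2,z}(k(z))/\alpha(B(k_0))$ is finitely generated. The $\ell$-power torsion is a
divisible group, so it dies in this quotient. It is also Zariski dense. Hence
$\alpha$ is an isogeny.

The ring $O\otimes_{W_0}W$ is a complete discrete valuation ring with residue field
$k$. As $Z$ is flat over $O$, the point $z\in Z(k)$ lifts to $Z(R)$ for the ring of
integers $R$ of some finite extension of $L$ containing $F$. By \S\ref{Y} and
(\ref{hyp}), Proposition \ref{key} applies to $A_{1,R}$ and $A_{2,R}$. So $A_{2,k}$ is
defined over $k_0$. Homomorphisms and prime-to-$p$ torsion points do not change
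under an extension of algebraically closed fields, so its polarization and level
structure are defined over $k_0$ as well. Thus $z$ maps to a $k_0$-point of
$\cA_1\times\cA_2$. Since $Z$ is finite over $(\cA_1\times\cA_2)_O$, we get $k=k_0$.
\end{proof}

\section{Compatibility of the models}

It remains to descend along finite covers.

\begin{lemma}\label{descent}
Let $\ES$ be a model of $\Sh_K$, let $\ES'$ be a separated $O_E$-scheme of finite
type, and let $f:\Sh_K\to\ES'_E$ be a morphism. Suppose that $T$ is a flat
$O$-scheme with a finite morphism $T\to\ES_O$ that is surjective on generic
fibres, and that the composite $T_F\to\Sh_{K,F}\to\ES'_F$ extends to $T\to\ES'_O$.
Then $f$ extends uniquely to $\ES\to\ES'$.
\end{lemma}
\begin{proof}
Let $D\subseteq\ES\times\ES'$ be the closure of the graph of $f$. Its formation
commutes with the flat base change to $O$, and the map from $T$ factors through
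$D_O$. The morphism $T\to D_O$ is finite, because $T$ is finite over $\ES_O$ and
$D_O$ is separated over $\ES_O$. It is also dominant, and so it is surjective.
Hence $D_O\to\ES_O$ is proper with finite fibres, that is, finite. By faithfully
flat descent $D\to\ES$ is finite. It is birational and $\ES$ is normal, so it is an
isomorphism. Uniqueness follows from flatness and separatedness.
\end{proof}

\begin{theorem}\label{unique}
If $\ES$ and $\ES'$ are $\ff$-admissible models of $\Sh_K$, then the identity of
$\Sh_K$ extends uniquely to an isomorphism $\ES\to\ES'$. In particular Theorem
\ref{A} holds.
\end{theorem}
\begin{proof}
Fix $(X^+,g)$. Definition \ref{adm} gives Hodge components at $g_p\ff$ and finite
morphisms $\ES_1^+\to\ES_O$ and $\ES_2^+\to\ES'_O$. Apply Theorem \ref{compare} to
$\theta:G_1\to G_1^\ad=G^\ad=G_2^\ad$. We obtain a finite morphism $T\to\ES_O$ and a
morphism $T\to\ES'_O$. On the generic fibre both are $x\mapsto[x,g]$, and their
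image is the component of $\Sh_{K,F}$ represented by $(X^+,g)$.

Take the disjoint union of these schemes $T$ over the finitely many geometric
components. By Lemma \ref{descent} the identity extends to $\ES\to\ES'$. By symmetry
it extends to $\ES'\to\ES$, and the two extensions are mutually inverse. All the
models in Theorem \ref{A} are $\ff$-admissible by Lemma \ref{alladm}.
\end{proof}

By uniqueness, these isomorphisms commute with changes of $K^p$ and with the
action of $G(\Af^p)$. Other choices of $\theta$ give Theorem \ref{B}.

\begin{proposition}\label{funct}
Let $f:(G,X)\to(G',X')$ be a morphism with $f(K)\subseteq K'$. Let $\ES$ be an
$\ff$-admissible model of $\Sh_K$ and $\ES'$ an $\ff'$-admissible model of
$\Sh_{K'}$. Then $f$ extends to $\ES\to\ES'_{O_E}$ if either
\begin{enumerate}
\item $\ES$ is as in \S\ref{hodge} and $f$ extends to $G_\ff\to G'_{\ff'}$; or
\item $f$ maps centre to centre and $f^\ad$ extends to
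$G^\ad_\ff\to G'^{\,\ad}_{\ff'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $(X^+,g)$, and let $X'^+$ be the component containing $f(X^+)$. Choose
$\ES_1^+\to\ES_O$ for $(X^+,g)$ and $\ES_2^+\to\ES'_O$ for $(X'^+,f(g))$. In case (1)
take $G_1=G$, and let $\theta$ be $G\to G'\to G'^{\,\ad}=G_2^\ad$. In case (2) let
$\theta$ be $G_1\to G^\ad\to G'^{\,\ad}=G_2^\ad$. Conjugating the hypothesis by $g_p$
shows that $\theta$ extends to the parahoric group schemes at $g_p\ff$ and
$f(g_p)\ff'$. We conclude by Theorem \ref{compare} and Lemma \ref{descent}, as in the
previous proof.
\end{proof}

\end{document}
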